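# Representing infinite groups by posets with one or two orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every infinite group is the full automorphism group of a poset on which it acts freely with two orbits. This completes the classification of the groups with such a representation. We also show that an infinite group has a Haar graphical representation exactly when it is non-abelian. A finitely generated group of order greater than two is shown to have a regular poset representation exactly when it is generated by a subsemigroup avoiding the identity. An explicit metabelian group of cardinality $\aleph_1$ shows that finite generation cannot be dropped.

## 1. Introduction

A *poset representation* of a group $G$ is a poset with an action that identifies $G$ with its full automorphism group. It is *semi-regular* if the action is free, and *regular* if the action is free and transitive. Barmak [4] posed the following problem.

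> Classify the groups with a semi-regular poset representation with exactly two orbits, and the infinite groups with a regular poset representation.

### Previous results

**Two orbits.** Babai [1, 2] proved that three orbits suffice for every infinite group. Barmak [4] obtained two orbits for two-generator groups whose Cayley graph has girth greater than 21, and for all but finitely many groups that map onto $\mathbb Z$. Morris and Spiga [10] settled the finite case. The finite groups with no two-orbit representation are
$$
C_3,\ C_4,\ C_5,\ C_6,\ C_7,\ C_2^2,\ C_2^3,\ C_2^4,\ C_2^5,\ C_3^2,\ C_4\times C_2,\ C_4\times C_2^2,\ D_6,\ D_8,\ D_{10},\ Q_8, \tag{$*$}
$$
where $D_n$ is dihedral of order $n$. They also classified the finite groups with a *Haar graphical representation*. This is a bipartite graph whose full automorphism group is $G$, acting regularly on each part.

**One orbit.** A group regularly represented by a chain embeds in $\mathbb R$ (Ohkuma [11]; see also [8]). Behrendt [5] gave regular representations of free groups and of $\mathbb Q^2$. Barmak [4] gave them for $N\rtimes\mathbb Z$ whenever $N\ne C_2$ has a semi-regular two-orbit representation of height one. He also observed that torsion groups of order greater than two have none.

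**Graphs.** The infinite groups regularly represented by graphs were determined by Leemann and de la Salle [9] in the finitely generated case and by Sutherland [15] in general. Those theorems do not answer the present questions. With two orbits an automorphism can permute the two copies of $G$ differently, and with one orbit the relation must be an order.

### New results

**Theorem A.** Let $G$ be an infinite group of any cardinality.

1. $G$ has a semi-regular representation with two orbits by a poset of height one.
2. $G$ has a Haar graphical representation if and only if it is non-abelian.

If $G$ is finitely generated, the Hasse diagram in (1) and the graph in (2) can be chosen of finite degree.

Thus the sixteen groups $(*)$ are the only groups with no semi-regular two-orbit representation. This solves the first half of the problem.

For the second half, call a subsemigroup of $G$ that does not contain $1$ a *cone*. Unless stated otherwise, "generates" means "generates as a group".

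**Theorem B.** For a finitely generated group $G$ with $|G|>2$, the following are equivalent.

1. $G$ has a regular poset representation.
2. $G$ is generated by a cone.
3. $G$ acts transitively on some connected poset with more than one point.
4. $G$ has a regular poset representation whose Hasse diagram is connected and of finite degree.

A *quasimorphism* is a map $q:G\to\mathbb R$ with $\sup_{x,y}|q(xy)-q(x)-q(y)|<\infty$.

**Theorem C.** An arbitrary group $G$ has a regular poset representation in each of the following cases.

- (a) $G$ acts transitively on a connected poset with more than one point, and is generated by a point stabilizer and finitely many further elements.
- (b) $G$ is countable and acts transitively on a connected poset in which some two points have no common upper bound.
- (c) $G$ has an unbounded quasimorphism.

**Theorem D.** There is a left-orderable metabelian group of cardinality $\aleph_1$ with no regular poset representation.

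A left-orderable group is generated by its positive cone, so Theorem B fails without finite generation. We do not obtain a complete one-orbit classification for groups that are not finitely generated. In particular, we do not know whether (2) implies (1) for all countable groups.

**Corollary E.**

1. All groups mapping onto $\mathbb Z$, all acylindrically hyperbolic groups, and $\operatorname{Sym}(\mathbb N)$ have regular poset representations.
2. So do all finitely generated left-orderable groups, and all finitely generated linear groups that are not virtually solvable.
3. A nilpotent group of order greater than two has one if and only if it is not a torsion group.
4. A finitely generated group of subexponential growth and order greater than two has one if and only if it maps onto $\mathbb Z$.
5. No algorithm decides from a finite presentation whether the group has one.

The main tool is Proposition 2, which finds a rigid set inside the cube of any infinite generating set containing $1$. This control over its location is what lets us turn it into the covering relation of an order.

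Recognizing group elements by counting common neighbours is a familiar device [4, 9, 15]. Sutherland [15] also obtains rigidity from an alternating well-ordered structure. Our placement rule is a version of the greedy construction of Sidon sets (compare [3]). The proofs of Theorems A–D use none of the cited representation theorems. We work in ZFC.

## 2. Rigid sets

For $\varnothing\neq S\subseteq G$, let $\mathcal P(G,S)$ be the poset on two copies $G\sqcup G'$ of $G$ whose only strict relations are $g<h'$ for $h\in gS$. Its automorphisms are the pairs $(\beta,\pi)$ of permutations of $G$ such that
$$\pi(gS)=\beta(g)S\qquad(g\in G).$$
We call these pairs *symmetries* of $S$. The set $S$ is *rigid in $G$* if every symmetry is $(L_c,L_c)$ for some $c$, where $L_c(x)=cx$. In that case $\mathcal P(G,S)$ is a semi-regular representation with two orbits. If $S^{-1}S$ generates $G$, then $\mathcal P(G,S)$ is connected.

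Put
$$m_S(d)=|\{(u,v)\in S\times S:u^{-1}v=d\}|.$$
The number of $g$ with $x,y\in gS$ is $m_S(x^{-1}y)$. Hence every symmetry satisfies
$$m_S(\pi(x)^{-1}\pi(y))=m_S(x^{-1}y). \tag{1}$$

Call $s\in S$ *pinned* if $\pi(s)=s$ for every symmetry with $\beta(1)=1$.

**Lemma 1.** Let $E$ be a nonempty set of pinned points and let $K=\langle E^{-1}E\rangle$. Every symmetry satisfies $\pi(xk)=\pi(x)k$ for $x\in G$ and $k\in K$. If $K=G$, then $S$ is rigid.

*Proof.* Compose a symmetry with $L_g$ on the right and with $L_{\beta(g)}^{-1}$ on the left. The first component of the result fixes $1$, so $\pi(gs)=\beta(g)s$ for $s\in E$. For $s,s'\in E$ it follows that
$$\pi(xs^{-1}s')=\beta(xs^{-1})s'=\pi(x)s^{-1}s'.$$
This proves the first assertion. If $K=G$, then $\pi=L_{\pi(1)}$, and $\pi(gs)=\beta(g)s$ gives $\beta=\pi$. ∎

**Proposition 2.** Let $Y$ be an infinite generating subset of $G$ with $1\in Y$, and let $N\ge17$ be an integer. There is a rigid set $S\subseteq Y^3=YYY$ such that $\{d:m_S(d)\ge N\}$ generates $G$. If $G$ is finitely generated, $S$ can be chosen finite.

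*Proof.* Let $\kappa=|Y|=|G|$. Fix a generating set $Y_0\subseteq Y$ containing $1$, finite if $G$ is finitely generated.

**The construction.** The set $S$ will be the union of a well-ordered sequence of *clusters*, each with at most five points. To *place* a finite set $F$ means to choose $t\in Y$ with
$$tF\cap UU^{-1}U=\varnothing, \tag{2}$$
where $U$ is the union of the earlier clusters, and to append $tF$ as a new cluster. If $|U|<\kappa$, fewer than $\kappa$ values of $t$ are excluded, so this is possible. The clusters are disjoint because $U\subseteq UU^{-1}U$.

*Step 0 (optional).* Place one fixed five-element set $F_*$ finitely many times, and at least 17 times. Call these clusters *initial*. This step is used only in Section 3, where $Y=G$, and is otherwise omitted.

*Step 1.* Place $\{1\}$ six times. Call the resulting points *pegs*.

*Step 2.* Carry out a well-ordered sequence of rounds. Round $i$ uses a set $F_i\subseteq Y$, specified below, and has three parts.

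- Place $\{1\}$, creating one more peg.
- Place $F_i$. Call the resulting cluster $M_i$, and its points, *main*.
- For every $p\in M_i$ and every peg or main point $s$ in a cluster before $M_i$, place $\{s,p\}$ exactly $N$ times. Call these clusters *boosters*.

Take $F_0=F_1=F_2=\{1\}$, and write $M_i=\{a_i\}$ for $i=0,1,2$. Put
$$C=\{a_0,a_1,a_2\}\subseteq Y,\qquad K=\langle C^{-1}C\rangle.$$
The remaining rounds use the sets $C\cup\{y\}$, once for each $y\in Y_0\setminus a_0K$. Order them so that the order type of all the rounds is a cardinal, necessarily at most $\kappa$.

By the end of round $i$ we have placed finitely many points if $i$ is finite, and at most $|i|$ points otherwise. Thus $|U|<\kappa$ at every placement. Pegs lie in $Y$, main points in $Y^2$, and boosters in $Y^3$. So $S\subseteq Y^3$, and $S$ is finite if $Y_0$ is.

Define a graph $\Gamma$ on $S$ by joining distinct points $u,v$ when $m_S(u^{-1}v)\ge17$. By (1), every symmetry with $\beta(1)=1$ induces an automorphism $\pi|_S$ of $\Gamma$.

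**Claim 1.** *A point of a non-main cluster has no neighbour in an earlier cluster.*

Call $u^{-1}v$ a *cross difference at $Z$* if one of $u,v$ lies in the cluster $Z$ and the other lies in the union $U$ of the earlier clusters. By (2), such an element is not in $U^{-1}U$. Consequently no element is a cross difference at two different clusters.

Let $d$ be a cross difference at a non-main cluster $Z$. We count the pairs $(u,v)\in S\times S$ with $u^{-1}v=d$.

If $u,v$ lie in different clusters, the later one must be $Z$. Either point determines the other, so there are at most $2|Z|\le10$ such pairs.

Suppose $u,v$ lie in the same cluster. That cluster is not initial, because $F_*^{-1}F_*\subseteq U^{-1}U$ when Step 0 is used. The pair does not lie in a booster or in the part $tC$ of a main cluster, because the nontrivial differences there are cross differences at main clusters. Hence $(u,v)$ is $(tc,ty)$ or $(ty,tc)$ in a cluster $t(C\cup\{y\})$, with $c\in C$. Given $d$, the element $c$ and the order of the pair determine $y$, and $y$ determines the cluster. There are at most six such pairs.

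Thus $m_S(d)\le16$, which proves Claim 1.

**Claim 2.** *Every automorphism of $\Gamma$ preserves each $M_i$.*

Because of the boosters, a main point is adjacent to all earlier pegs and to all main points in other clusters. In particular its neighbourhood contains the first six pegs, which are pairwise non-adjacent by Claim 1.

Each non-main cluster is a clique, since it is a singleton or a translate of a set placed at least 17 times. By Claim 1, every neighbour of a non-main point is main or lies in that point's own cluster. An independent set of main points lies in one cluster, so it has at most four points. The neighbourhood of a non-main point therefore contains no independent set of size six.

It follows that the set of main points is invariant. The pegs are exactly the non-main points with no non-main neighbour, so they also form an invariant set.

For $p\in M_i$, the pegs adjacent to $p$ are exactly those placed before $M_i$. Call this set $O_i$. The sets $O_i$ form a strictly increasing well-ordered chain. An automorphism of $\Gamma$ permutes them and preserves inclusion, so it fixes each of them. This proves Claim 2.

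**All main points are pinned.** Claim 2 shows that $a_0,a_1,a_2$ are pinned. Let $(\beta,\pi)$ be a symmetry with $\beta(1)=1$. By Lemma 1, $\pi$ commutes with right multiplication by $K$. In particular it permutes the left cosets of $K$.

Consider a main cluster $t(C\cup\{y\})$. It is preserved by $\pi$. Its three points $tC$ lie in the coset $ta_0K$, and $ty$ does not. Hence $\pi(ty)=ty$ and $\pi(tC)=tC$.

Write $\pi(ta_0)=tha_0$. Then $\pi(tc)=thc$ for all $c\in C$, so $hC=C$. If $h\ne1$, it acts on $C$ as a 3-cycle. This gives $a_2=a_1a_0^{-1}a_1$, contrary to (2). Thus $h=1$, and the cluster is fixed pointwise.

Finally, let $E$ be the set of main points. The group $\langle E^{-1}E\rangle$ contains $K$, and it contains $a_0^{-1}y$ for every $y\in Y_0$. Since $1\in Y_0$, it equals $G$. So $S$ is rigid by Lemma 1. The elements $a_0^{-1}p$ with $p\in E\setminus\{a_0\}$ generate the same group, and the boosters give $m_S(a_0^{-1}p)\ge N$. ∎

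## 3. Proof of Theorem A

Part (1) is Proposition 2 with $Y=G$.

For part (2), let $\mathcal B(G,S)$ be the comparability graph of $\mathcal P(G,S)$. Every Haar graphical representation of $G$ has this form. If $G$ is abelian, the map $g\mapsto(g^{-1})'$, $g'\mapsto g^{-1}$ is an automorphism exchanging the parts. So $G$ has no such representation.

From now on $G$ is infinite and non-abelian.

**Lemma 3.** There are $g\in G$ and a five-element set $F\subseteq G$ such that $gF\ne Fx$ for all $x$, and $F\ne Fx$ for all $x\ne1$.

*Proof.* Take a non-central $g$. The fibres of $f\mapsto f^{-1}gf$ are the right cosets of a proper subgroup. So there is a set $W$ of 1000 elements with at most 500 in each fibre. Choose $f_1,\dots,f_5$ independently and uniformly from $W$, and let $F=\{f_1,\dots,f_5\}$. The probability of a repetition is at most $10/1000$.

Suppose there is no repetition and $cF=Fx$, where $c\in\{1,g\}$. Then some permutation $\rho$ of $\{1,\dots,5\}$ satisfies $f_{\rho(i)}^{-1}cf_i=x$ for all $i$.

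If $\rho$ is the identity and $c=1$, then $x=1$. If $\rho$ is the identity and $c=g$, then $f_1,f_2$ lie in one fibre, which has probability at most $1/2$.

For any other $\rho$, choose $i$ with $\rho(i)\ne i$, and choose $j\notin\{i,\rho^{-1}(i)\}$. The equation
$$f_{\rho(i)}^{-1}cf_i=f_{\rho(j)}^{-1}cf_j$$
contains the variable $f_i$ exactly once, so it holds with probability at most $1/1000$.

The total probability of failure is at most $1/2+(10+2\cdot119)/1000<1$. ∎

Let $J$ be the set of $t$ for which $tF$ is a right translate of $F$. It is a proper subgroup of $G$, so the complement of each of its cosets has cardinality $|G|$.

Run the construction of Proposition 2 with $Y=G$, now including Step 0 with $F_*=F$. Place 202 initial clusters $t_1F,\dots,t_{202}F$, choosing $t_{2j}\notin t_{2j-1}J$ for each $j$. Then $t_{2j-1}F$ and $t_{2j}F$ are not right translates of one another.

The resulting set $S$ is rigid and $\mathcal B(G,S)$ is connected. It remains to rule out automorphisms that exchange the parts.

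The five vertices $f'$ with $f\in F$ have at least 202 common neighbours, namely the $t_j^{-1}$. Now take any five vertices in the part $G$, and let $D$ be the set of their inverses. Their common neighbours are the $x'$ with $Dx\subseteq S$. There are two cases.

- **$Dx$ lies in one cluster.** It must equal an initial cluster. At most 101 initial clusters are right translates of $D$, and each determines $x$ by Lemma 3.
- **$Dx$ meets several clusters.** Then for some $d_1,d_2\in D$, the point $d_1x$ lies in a cluster $Z$ and $d_2x$ lies in the union $U$ of the earlier clusters. By (2),
$$d_1d_2^{-1}\in (U\cup Z)(U\cup Z)^{-1}\setminus UU^{-1}.$$
So $(d_1,d_2)$ determines $Z$. Since $x\in d_1^{-1}Z$, there are at most $20\cdot5=100$ such $x$.

Any five vertices of the part $G$ thus have at most 201 common neighbours, and no automorphism exchanges the parts. When $G$ is finitely generated, $S$ is finite. ∎

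## 4. Proofs of Theorems B and C

A cone $Q$, possibly empty, defines a left-invariant partial order by
$$x<_Qy\iff x^{-1}y\in Q.$$
Every poset with a free transitive action of $G$ has this form. Its connected components are the left cosets of $\langle Q\rangle$. The next observation is in [4].

**Lemma 4.** If $|G|>2$ and $(G,<_Q)$ is a regular representation, then $Q$ generates $G$.

*Proof.* If $Q$ is empty, the automorphism group is $\operatorname{Sym}(G)$, which does not act freely. If $1\ne\langle Q\rangle\ne G$, translate the component $\langle Q\rangle$ by one of its nontrivial elements and fix the other components. This is a nontrivial automorphism with a fixed point. ∎

Call $X\subseteq G$ a *Hasse set* if no element of $X$ is a product of two or more elements of $X$. Subsets of Hasse sets are Hasse sets.

**Lemma 5.** If $S$ is rigid in $G$ and $X=bS$ is a Hasse set for some $b\in G$, then $G$ has a regular poset representation whose Hasse diagram is the Cayley digraph of $X$.

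*Proof.* Let $Q$ be the semigroup generated by $X$. If $1\in Q$, then $x=x\cdot1$ is a forbidden product. So $Q$ is a cone. Since $Q\setminus QQ=X$, the points covering $g$ are exactly those of $gX$.

An order automorphism $\pi$ therefore satisfies $\pi(gbS)=\pi(g)bS$. With $\beta(g)=\pi(gb^{-1})b$, the pair $(\beta,\pi)$ is a symmetry of $S$. Hence $\pi$ is a left translation. ∎

### The cone of an action

Suppose $G$ acts transitively on a connected poset $\Omega$ with more than one point. Then $\Omega$ has no maximal point. Fix $o\in\Omega$, let $H$ be its stabilizer, and put
$$Q=\{g\in G:o<go\}.$$
This is a nonempty cone with $HQ=Q$, so $H\subseteq\langle Q\rangle$. If $go<g'o$, then $g^{-1}g'\in Q$. Connectedness now shows that $Q$ generates $G$.

We also have:
$$\text{for every finite }E\subseteq\Omega\text{ there is }p\in Q\text{ with }po\not\le e\text{ for all }e\in E. \tag{3}$$
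Indeed, take $e_0$ maximal among the points of $E\cup\{o\}$ that are at least $o$, and choose $p$ with $po>e_0$.

### Proof of Theorem C(a)

Choose a finite nonempty $F\subseteq Q$ such that $K=\langle F\rangle$ and $H$ together generate $G$. If $G$ is finitely generated, arrange that $K=G$.

The monoid $Y$ generated by $F$ is infinite and satisfies $Y^3=Y$. By Proposition 2 there is a finite set $S_1\subseteq Y\subseteq Q\cup\{1\}$ that is rigid in $K$, with $S_1^{-1}S_1$ generating $K$.

By (3), choose $u\in Q$ with $uo\not\le so$ for all $s\in S_1$. In particular $S_1\cap uH=\varnothing$. Put $E=S_1o\cup\{uo\}$. By (3) again, choose $b\in Q$ with
$$sbo\not\le e\qquad(s\in S_1,\ e\in E).$$

**The set $b(S_1\cup uH)$ is a Hasse set.** Suppose $bs'=(bs_1)\cdots(bs_k)$, where $k\ge2$ and $s',s_1,\dots,s_k\in S_1\cup uH$. All these elements lie in $Q\cup\{1\}$, so $s'o\ge s_1bo$. Also $s'o\in E$. The choice of $b$ rules out $s_1\in S_1$. Hence $s_1\in uH$, and
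$$s'o\ge s_1bo>s_1o=uo.$$
This contradicts the choice of $u$.

By Lemma 5, it suffices to find a subset of $S_1\cup uH$ that is rigid in $G$. If $G$ is finitely generated, take $S_1$.

Otherwise $H$ is infinite. Apply Proposition 2 to $H$, with $Y=H$ and $N>\max(16,2|S_1|)$. Call the resulting set $S_2$, and put $S=S_1\cup uS_2$.

If $d\notin H$, every pair counted by $m_S(d)$ meets $S_1$, so $m_S(d)\le2|S_1|<N$. Thus $\{d:m_S(d)\ge N\}$ is a generating subset of $H$. By (1), for every symmetry $(\beta,\pi)$ of $S$ the map $\pi$ permutes the left cosets of $H$.

Since $|S_2|\ge N$, the coset $guH$ is the only one that meets $gS$ in more than $|S_1|$ points. The intersection is $guS_2$. Therefore
$$\pi(guS_2)=\beta(g)uS_2,\qquad \pi(gS_1)=\beta(g)S_1 .$$
So $(\beta,\pi)$ is an automorphism of both $\mathcal P(G,S_1)$ and $\mathcal P(G,uS_2)$.

The component of $1$ in the first poset is $\mathcal P(K,S_1)$. In the second it is $uHu^{-1}\sqcup(uH)'$, which is isomorphic to $\mathcal P(H,S_2)$ through $uhu^{-1}\mapsto h$ and $(uh)'\mapsto h'$. If $\beta(1)=1$, the rigidity of $S_1$ and $S_2$ shows that both components are fixed pointwise.

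Thus every point of $S$ is pinned. Since $S^{-1}S$ generates $\langle K,H\rangle=G$, Lemma 1 shows that $S$ is rigid. ∎

### Proof of Theorem B

Lemma 4 gives (1)⇒(2). If a cone $Q$ generates $G$, then $(G,<_Q)$ is connected, which gives (2)⇒(3). Under (3), the preceding proof yields a regular representation whose Hasse diagram is the Cayley digraph of the finite generating set $bS_1$. This gives (3)⇒(4), and (4)⇒(1) is trivial. ∎

### Proof of Theorem C(b)

Use the cone $Q$ of the action. Suppose that any two points with a common lower bound had a common upper bound. Then having a common upper bound would be an equivalence relation containing comparability. By connectedness it would hold for all pairs, contrary to the hypothesis. So, by transitivity, there are $u,v\in Q$ such that $uo$ and $vo$ have no common upper bound.

List $Q\cup\{1\}$ as $p_0,p_1,\dots$, with $p_0=p_1=1$, and put $x_n=u^nvp_n\in Q$. These elements generate $G$. For $m<n$ we have $x_mo\ge u^mvo$ and $x_no\ge u^muo$. Hence $x_mo$ and $x_no$ have no common upper bound.

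It follows that two nonempty positive words in the $x_n$ with the same value have the same first letter. No nonempty positive word equals $1$. By cancellation, the $x_n$ freely generate a free monoid.

Apply Proposition 2 to $Y=\{1,x_0,x_1,\dots\}$ to get a rigid $S\subseteq Y^3$. The elements of $x_0^4S$ have lengths between 4 and 7 in this monoid, so they form a Hasse set. Lemma 5 applies. ∎

### Proof of Theorem C(c)

By the standard homogenization $q(g)\mapsto\lim_n q(g^n)/n$, we may assume that $q\ne0$ and $q(g^n)=nq(g)$ for all $n\in\mathbb Z$. Let $D$ bound $|q(xy)-q(x)-q(y)|$. Choose $a$ with $q(a)>0$, and put
$$Y=\{g:|q(g)|\le q(a)+D\}.$$
This set contains $1$ and $a$ and meets every coset $g\langle a\rangle$. So it generates $G$.

The set $\{g:q(g)>D\}$ is a cone. It generates $G$, because for each $g$ it contains $a^n$ and $ga^n$ when $n$ is large. If $Y$ is finite, Theorem B therefore applies.

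If $Y$ is infinite, take a rigid $S\subseteq Y^3$. Put $R=q(a)+4D$, and choose $b$ with $q(b)>3R+2D$. Every $x\in bS$ satisfies $|q(x)-q(b)|\le R$. On a product of $k\ge2$ such elements, $q$ is at least
$$k\,(q(b)-R-D)>q(b)+R.$$
So $bS$ is a Hasse set, and Lemma 5 applies. ∎

## 5. Proof of Theorem D

We use a transfinite version of Tararin's iterated Klein bottle groups. For $\alpha\le\omega_1$, let
$$T_\alpha=\langle\, x_\gamma\ (\gamma<\alpha)\mid x_\delta^{-1}x_\gamma x_\delta=x_\gamma^{-1}\ \ (\gamma<\delta<\alpha)\,\rangle,\qquad T=T_{\omega_1}.$$
Inverting all the generators defines an automorphism of $T_\alpha$. Hence $T_{\alpha+1}=T_\alpha\rtimes\langle x_\alpha\rangle$, with $x_\alpha$ of infinite order. At limit ordinals we get unions. Each $T_\alpha$ is normal in $T$, and $|T|=\aleph_1$.

Declare an element of $T_{\alpha+1}\setminus T_\alpha$ positive if its image in $T_{\alpha+1}/T_\alpha\cong\mathbb Z$ is positive. This defines a left-invariant total order on $T$.

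Put $e_\alpha=x_\alpha^2$. The generator $x_\gamma$ commutes with $e_\alpha$ if $\gamma\le\alpha$, and inverts it if $\gamma>\alpha$. So the $e_\alpha$ generate a normal abelian subgroup $A$.

A product of nonzero powers of distinct $e_\gamma$, with largest index $\alpha$, lies in $T_{\alpha+1}\setminus T_\alpha$. Thus the $e_\gamma$ form a basis of $A$, and those with $\gamma<\alpha$ form a basis of $A\cap T_\alpha$. The quotient $T/A$ is an elementary abelian 2-group, so $T$ is metabelian.

Suppose that $(T,<_Q)$ is a regular representation. By Lemma 4, $Q$ generates $T$. For each countable $\alpha$ there is therefore a countable $\alpha'>\alpha$ with $T_\alpha\subseteq\langle Q\cap T_{\alpha'}\rangle$. Iterating $\omega$ times gives a nonzero countable limit ordinal $\lambda$ with
$$T_\lambda=\langle Q\cap T_\lambda\rangle. \tag{4}$$

Let $H$ be the kernel of the homomorphism $T\to\{\pm1\}$ that sends $x_\alpha$ to $-1$ exactly when $\alpha\ge\lambda$. It has index two and contains $T_\lambda$.

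**Claim.** *$Q\setminus H$ is a union of cosets of $T_\lambda$.*

Let $g\in Q\setminus H$ and $q\in Q\cap T_\lambda$. Clearly $qg\in Q\setminus H$. By (4), it suffices to prove that $q^{-1}g\in Q$.

Write $g$ as a word in the generators. Choose $\delta<\lambda$ larger than every index below $\lambda$ that occurs in this word. An odd number of letters have index at least $\lambda$, so
$$g^{-1}e_\alpha g=e_\alpha^{-1}\qquad(\delta\le\alpha<\lambda). \tag{5}$$

By (4), there is a finite $F\subseteq Q\cap T_\lambda$ with $q\in F$ and $x_\delta\in K=\langle F\rangle$. The group $K/(K\cap A)$ is finite. Let $\Delta$ be its Cayley digraph, with one arc labelled $f$ leaving each vertex for each $f\in F$. Loops and parallel arcs are allowed.

The digraph $\Delta$ is connected, and all its in-degrees and out-degrees equal $|F|$. So it has a directed Euler circuit. Start the circuit with the arc labelled $q$ leaving the identity. The product of its labels is an element
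$$z=qw\in Q\cap A\cap T_\lambda,\qquad w\in Q\cup\{1\}.$$

This element is central in $K$. Indeed, reading labels defines a homomorphism $\pi_1(\Delta,1)\to A$, which factors through $H_1(\Delta;\mathbb Z)$ because $A$ is abelian. For $k\in K$, the element $kzk^{-1}$ is the label of a closed path that follows a word for $k$, runs around the translated circuit, and returns. The translated circuit also uses every arc exactly once. The two closed paths have the same homology class, so $kzk^{-1}=z$.

In particular $z$ commutes with $x_\delta$. Its coordinates at the $e_\alpha$ with $\alpha<\delta$ therefore vanish. By (5), $g^{-1}zg=z^{-1}$, that is, $g=zgz$. Hence
$$q^{-1}g=wgz\in Q,$$
which proves the claim.

Define a permutation of $T$ by $\varphi(x)=x_0x$ for $x\in H$ and $\varphi(x)=x$ otherwise. If $x,y$ lie in the same coset of $H$, then $\varphi(x)^{-1}\varphi(y)=x^{-1}y$. If they lie in different cosets, these two elements lie outside $H$ and are congruent modulo $T_\lambda$.

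By the claim, $\varphi$ is an automorphism of $(T,<_Q)$. It is nontrivial and has fixed points, a contradiction. ∎

## 6. Proof of Corollary E

**(1)** A homomorphism onto $\mathbb Z$ is an unbounded quasimorphism. Every acylindrically hyperbolic group has an unbounded quasimorphism [6, 12]. In both cases Theorem C(c) applies.

For $\operatorname{Sym}(\mathbb N)$, order the infinite, co-infinite subsets of $\mathbb N$ by declaring $A<B$ when $A\subseteq B$ and $B\setminus A$ is infinite. Below any two such sets there are two whose union is co-infinite, and these have a common upper bound. So the poset is connected. The group is transitive on its points and on its pairs $A<B$. The cone of the action is thus a single double coset of the stabilizer, and Theorem C(a) applies.

**(2)** The left-orderable case follows at once from Theorem B.

Let $G$ be finitely generated, linear and not virtually solvable. By Breuillard and Gelander [7, Theorem 4.3], $G$ has a projective action on some $\mathbb P(k^d)$, with $k$ a local field and $d\ge2$, having two properties.

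- No finite-index subgroup preserves a proper nonzero subspace.
- Some $\gamma\in G$ is proximal. Thus there are a point $x$ and a hyperplane $L\not\ni x$ such that $\gamma^n\to x$ uniformly on compact sets disjoint from $L$.

Let $F\ni1$ be a finite generating set. Some $h\in G$ satisfies $hfx\notin L$ for all $f\in F$. Otherwise the Zariski identity component $G^0$ of the image of $G$, being irreducible, would lie in one of the closed sets $\{h:hfx\in L\}$. The span of $G^0fx$ would then contradict the first property.

Choose a compact neighbourhood $O$ of $x$ with $hfO\cap L=\varnothing$ for all $f\in F$. For large $n$, the cone $\{g:gO\subsetneq O\}$ contains $\gamma^nhF$, which generates $G$. Apply Theorem B.

**(3)** Every element of a cone has infinite order, so Lemma 4 excludes torsion groups. A nilpotent group with torsion abelianization is torsion. Hence a non-torsion nilpotent group has a nonzero homomorphism to $\mathbb Q$, and Theorem C(c) applies.

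**(4)** Sufficiency follows from (1). Conversely, by Theorem B, let $F$ be a finite generating set contained in a cone. Let $M$ be the monoid generated by $F$. The set $B=\bigcup_{f\in F}(M\setminus fM)$ contains $1$.

Rosenblatt [14] proved that, for every nonempty subset $B$ of a group of subexponential growth, there is a left-invariant finitely additive measure $\mu:2^G\to[0,\infty]$ with $\mu(B)=1$. We have $\mu(M\mathbin\triangle fM)\le1$ for $f\in F$, so $\mu(M\mathbin\triangle gM)<\infty$ for all $g$. By invariance,
$$\chi(g)=\int(\mathbf 1_M-\mathbf 1_{gM})\,d\mu$$
defines a homomorphism $G\to\mathbb R$. It is nonzero because $\sum_{f\in F}\chi(f)\ge\mu(B)=1$. Since $G$ is finitely generated, it maps onto $\mathbb Z$.

**(5)** Given a finitely presented group $A$, form $(A*A*A)\times C_3$. If $A$ is trivial, this is $C_3$, which has no regular poset representation. Otherwise $A*A*A$ is acylindrically hyperbolic. The product then has an unbounded quasimorphism, and so has a regular poset representation. Triviality of a finitely presented group is undecidable by the Adian–Rabin theorem [13]. ∎

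## References

1. L. Babai, Infinite digraphs with given regular automorphism groups, *J. Combin. Theory Ser. B* 25 (1978), 26–46.
2. L. Babai, Finite digraphs with given regular automorphism groups, *Period. Math. Hungar.* 11 (1980), 257–270.
3. L. Babai and V. T. Sós, Sidon sets in groups and induced subgraphs of Cayley graphs, *European J. Combin.* 6 (1985), 101–114.
4. J. A. Barmak, Regular and semi-regular representations of groups by posets, arXiv:2307.03106.
5. G. Behrendt, Some sharply transitive partially ordered sets, *Australas. J. Combin.* 4 (1991).
6. M. Bestvina and K. Fujiwara, Bounded cohomology of subgroups of mapping class groups, *Geom. Topol.* 6 (2002), 69–89.
7. E. Breuillard and T. Gelander, A topological Tits alternative, *Ann. of Math.* 166 (2007), 427–474.
8. A. M. W. Glass, Y. Gurevich, W. C. Holland and S. Shelah, Rigid homogeneous chains, *Math. Proc. Cambridge Philos. Soc.* 89 (1981), 7–17.
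9. P.-H. Leemann and M. de la Salle, Cayley graphs with few automorphisms: the case of infinite groups, arXiv:2010.06020.
10. J. Morris and P. Spiga, Haar graphical representations of finite groups and an application to poset representations, arXiv:2404.12658.
11. T. Ohkuma, Sur quelques ensembles ordonnés linéairement, *Fund. Math.* 43, 326–337.
12. D. Osin, Acylindrically hyperbolic groups, *Trans. Amer. Math. Soc.* 368 (2016), 851–888.
13. M. O. Rabin, Recursive unsolvability of group theoretic problems, *Ann. of Math.* 67 (1958), 172–194.
14. J. M. Rosenblatt, Invariant measures and growth conditions, *Trans. Amer. Math. Soc.* 193 (1974), 33–53.
15. A. J. Sutherland, Watkins's conjecture holds for all infinite groups, arXiv:2610.01049.
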